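\documentclass[12pt]{iopart}

\usepackage{iopams,amssymb}
\eqnobysec

\begin{document}

\centerline{TURBULENT TRANSFER AND CRITICAL BEHAVIOUR}
\centerline{BEYOND THE ONE-LOOP APPROXIMATION}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $O_n$-symmetric model {\it A} and the Gribov (directed percolation)
process are studied in a fluid that obeys the stochastic Navier--Stokes
equation with the force correlator $\propto\delta(t-t')\,p^{4-d-y}$. The
critical dimensions of the regime in which both mixing and self-interaction
are relevant are obtained in closed form to the second order in $y$ and
$\varepsilon=4-d$. Their terms linear in $\varepsilon-2y/3$ are exact in $y$.
To the second order the dimensions agree with those for Kraichnan's ensemble,
but the correction exponent of the model {\it A} does not, and it becomes
complex in a narrow strip. For the model {\it A}, the relation between the
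dimensions imposed by the fluctuation-dissipation theorem is shown to survive
in two loops and to fail in three. The corresponding exponent is expressed as
a convergent integral and proved to be positive, so that the effective
temperature grows with the scale. The phase diagram of the model {\it A}
contains one more stable regime, which is invisible in one loop.
\end{abstract}

\section{Introduction} \label{sec:Intro}

Near a continuous phase transition, the long-wave properties of a system are
governed by an infrared (IR) attractive fixed point of the renormalization
group (RG) and are insensitive to microscopic details \cite{Zinn,Book}. This
holds for equilibrium transitions and for transitions into an absorbing
state, whose standard example is the Gribov process \cite{JT}. Stirring of the
medium is not such a detail. A flow with long-range correlations transports
the order parameter faster than diffusion does and can change the universality
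class.

Most RG studies of this effect use Kraichnan's ensemble, a Gaussian velocity
with the correlator $\propto\delta(t-t')\,p^{-d-\xi}$. One-loop results for
the Gribov process and for the model {\it A} were obtained in \cite{AIK,AK},
and truncated functional RG equations were analysed in \cite{HKN,KK}. For the
Gribov process in that ensemble, Birn\v{s}teinov\'a {\it et al} \cite{Birn}
found the fixed points and the anomalous dimensions of the field and the
diffusivity in two loops. They named the two-loop problem with a
Navier--Stokes (NS) velocity as the next step.

For the NS velocity the two models were treated by Antonov, Kapustin and
Malyshev \cite{AKM}; see \cite{AHH,SB,HLS} for related problems. They found a
``full-scale'' regime, in which mixing and self-interaction are both relevant,
and calculated its dimensions in one loop. They observed that the results
coincide with those for Kraichnan's ensemble at $\xi=y/3$. They also suggested
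that the stability boundaries might bend in higher orders, and that a regime
found only for the Gribov process might appear in two loops for the model
{\it A} as well. Two-loop calculations with the NS velocity exist for a
passive scalar \cite{AAHK} and for the annihilation reaction \cite{HHL}, but,
to our knowledge, not for these two critical systems.

In this paper we go beyond one loop for both of them. We show that all the
diagrams with one scalar loop and any number of velocity lines reduce to a
single function, which cancels in the critical dimensions. This gives the
two-loop dimensions (\ref{dimA}) and (\ref{dimG}), whose leading terms are
exact in $y$. We then determine the stability boundaries, answer the question
about the missing regime of the model {\it A}, and calculate the correction
exponent (\ref{omega}), which distinguishes the NS velocity from Kraichnan's.
Finally, we carry out a three-loop calculation for the exponent of the
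effective temperature in the model {\it A} and prove that it is positive; see
(\ref{theta}). As in \cite{AKM}, all the results refer to the formal double
expansion in $y$ and $\varepsilon=4-d$.

\section{Description of the models} \label{sec:Models}

Let $\nabla_t=\partial_t+v_i\partial_i$ with $\partial_iv_i=0$. The model
{\it A} for an $n$-component field $\psi$ is
\begin{equation}
\nabla_t\psi=\lambda_0\left\{(\partial^2-\tau_0)\psi-u_0\psi^2\psi/6\right\}
+\zeta ,
\end{equation}
where the components of $\zeta$ are independent white noises of strength
$2\lambda_0$. The case $n=1$ is that of \cite{AKM}. The Gribov process is
\begin{equation}
\nabla_t\psi=\lambda_0\left\{(\partial^2-\tau_0)\psi-u_0^{1/2}\psi^2/2\right\}
+\zeta\sqrt{\psi},
\end{equation}
with a white noise of strength $\lambda_0u_0^{1/2}$. In both cases the velocity
satisfies
\begin{equation}
\nabla_tv_i=\nu_0\partial^2v_i-\partial_i{\cal P}+f_i .
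\end{equation}
The Gaussian force $f$ has the correlator
$D_0\,\delta(t-t')P_{ij}({\bf p})\,p^{4-d-y}$, where $P_{ij}$ is the transverse
projector. The bare velocity propagator is therefore
\begin{equation}
\langle v_iv_j\rangle_0(t,{\bf q})=P_{ij}({\bf q})\,\frac{D_0}{2\nu_0}\,
q^{2-d-y}\exp(-\nu_0q^2|t|).
\label{vv}
\end{equation}
For small $y$ no IR cutoff on the force is needed. We use $\tau_0>0$ as the IR
regulator.

\section{Field theoretic formulation and renormalization} \label{sec:QFT}

Both models are multiplicatively renormalizable near $\varepsilon=y=0$
\cite{AKM}, and the $O_n$ symmetry allows no new counterterms. The scalar part
of the renormalized action is
\begin{equation}
{\cal S}=\psi^{\dag}\left\{-Z_1\nabla_t+Z_2\lambda\partial^2
-Z_3\lambda\tau\right\}\psi+{\cal S}_{A,G},
\end{equation}
where
\begin{eqnarray}
{\cal S}_A=Z_4\lambda\,\psi^{\dag}\psi^{\dag}
-Z_5\lambda\hat u\,(\psi^{\dag}\psi)\psi^2/6, \nonumber\\
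{\cal S}_G=\lambda\hat u^{1/2}\left\{Z_4(\psi^{\dag})^2\psi
-Z_5\psi^{\dag}\psi^2\right\}/2 .
\end{eqnarray}
We keep two vertex constants in the Gribov model, because the NS dynamics is
not invariant under time reversal \cite{SB}. The charges $u$, $w$, $e$ and the
auxiliary combination $h$ are defined by
\begin{equation}
\fl \hat u=16\pi^2u\mu^{\varepsilon},\qquad D_0=64\pi^2w\mu^{y}\nu^3,\qquad
e=\frac{\lambda}{\nu},\qquad h=\frac{3w}{e(e+1)} .
\end{equation}
We use minimal subtraction and write $\gamma_i=\widetilde{\cal D}\ln Z_i$,
where $\widetilde{\cal D}=\mu\partial_\mu$ at fixed bare parameters.

In both models $Z_\psi Z_{\psi^\dag}=Z_1$, $Z_\lambda=Z_2/Z_1$,
$Z_\tau=Z_3/Z_2$ and $Z_u=Z_4Z_5/(Z_1Z_2^2)$. Hence
\begin{equation}
\fl \beta_u=u(-\varepsilon+2\gamma_\lambda+\Phi),\qquad
\beta_w=w(-y+3\gamma_\nu),\qquad \beta_e=e(\gamma_\nu-\gamma_\lambda),
\label{beta}
\end{equation}
with $\Phi=3\gamma_1-\gamma_4-\gamma_5$. The function $\gamma_\nu=w+O(w^2)$
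depends on $w$ only, and $\gamma_\lambda=h+O(w^2)$ at $u=0$ \cite{AKM}. (Our
normalization of $w$ differs from that of \cite{AKM}.)

At a fixed point the dimensions of the frequency and of $\tau$ are
\begin{equation}
\Delta_\omega\equiv z=2-\gamma_\lambda^*,\qquad
\Delta_\tau=z+\gamma_3^*-\gamma_1^* .
\label{dims1}
\end{equation}
For the model {\it A} one has $Z_4=Z_\lambda Z_{\psi^\dag}^2$, which gives
\begin{equation}
\Delta_\psi=\frac{d-z}{2}+\gamma_1^*-\frac{\gamma_4^*}{2},\qquad
\Delta_{\psi^\dag}=\frac{d+z}{2}+\frac{\gamma_4^*}{2}.
\label{dims2}
\end{equation}
For the Gribov model
$\Delta_{\psi,\psi^\dag}=\{d+\gamma_1^*\pm(\gamma_5^*-\gamma_4^*)\}/2$.

Thus $Z_2$ enters the dimensions only through $z$. The other four constants
can be found from the 1-irreducible functions at zero external momenta. We now
do this in the first order in $u$ and in all orders in $w$.

If an external scalar leg enters an advection vertex, the diagram is
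proportional to the momentum of that leg. For $\psi^{\dag}$ this follows from
$\partial_iv_i=0$ after integration by parts. So at zero momenta every external
leg is attached directly to a self-interaction vertex. In particular,
$Z_{1,3,4,5}=1$ exactly at $u=0$.

Call the {\it skeleton} of a diagram what is left when the velocity lines are
erased. By causality, each connected part of the skeleton has an external leg
$\psi^{\dag}$, and in the Gribov model also an external leg $\psi$. The
skeletons of the functions with one $\psi^\dag$, and of
$\Gamma_{\psi^\dag\psi^\dag\psi}$, are therefore connected. In the first order
in $u$ they are one-loop diagrams of the pure model. A reducible skeleton is a
bare vertex with a self-energy loop on one leg. It cannot be made irreducible
by velocity lines, since the other legs of that vertex are external. The
function $\Gamma_{\psi^\dag\psi^\dag}$ of the model {\it A} has no diagram of
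order $u$, because a quartic vertex has only one leg $\psi^\dag$.

It remains to evaluate the irreducible one-loop diagrams of the pure models in
a given flow, and then to average over the flow. Let $G_v$ be the retarded
Green function of $\nabla_t-Z_2\lambda\partial^2$, with $Z_2$ taken at $u=0$.
The response propagator is $G=G_v\exp\{-\lambda\tau(t-t')\}$, and the
correlator of the model {\it A} is
\begin{equation}
\fl C({\bf x},t;{\bf x}',t')=2\lambda\int{\rm d}s\int{\rm d}{\bf x}''\,
G({\bf x},t;{\bf x}'',s)\,G({\bf x}',t';{\bf x}'',s).
\label{C}
\end{equation}
For every realization of the flow and $t'<s<t$ we have
\begin{equation}
\int{\rm d}{\bf x}''\,G({\bf x},t;{\bf x}'',s)\,G({\bf x}'',s;{\bf x}',t')
=G({\bf x},t;{\bf x}',t').
\label{semi}
\end{equation}
Introduce the probability density for two particles released together to meet
again, and its Laplace transform:
\begin{equation}
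\fl P(t)=\int{\rm d}{\bf x}\,\langle G_v({\bf x},t;{\bf 0},0)^2\rangle,\qquad
\Pi(s)=\int_0^\infty{\rm d}t\,{\rm e}^{-st}P(t).
\end{equation}
By homogeneity, one may equally integrate over the earlier point of $G_v$.

The tadpole of the model {\it A} equals $2\lambda\Pi(2\lambda\tau)$ by
(\ref{C}), and the Gribov self-energy loop equals
$\Pi(2\lambda\tau-{\rm i}\omega)$. In the loop $GC$ of the model {\it A} and in
the Gribov triangles, one vertex joins two consecutive lines $G$. By
(\ref{semi}), integration over its position merges them, and integration over
its time gives a factor $t$. These loops are therefore
$-2\lambda\Pi'(2\lambda\tau)$ and $-\Pi'(2\lambda\tau)$, respectively. With the
combinatorial factors of the pure models we obtain
\begin{eqnarray}
\Gamma_{\psi^\dag\psi}={\rm i}\omega Z_1-\lambda\tau Z_3
-\frac{n+2}{3}\lambda^2\hat u\,\Pi(2\lambda\tau),\qquad
\Gamma_{\psi^\dag\psi^\dag}=2\lambda Z_4,\nonumber\\
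\Gamma_{\psi^\dag\psi\psi\psi}=-\lambda\hat u\left\{Z_5
+\frac{2(n+8)}{3}\lambda^2\hat u\,\Pi'(2\lambda\tau)\right\}
\end{eqnarray}
for the model {\it A}, and
\begin{eqnarray}
\Gamma_{\psi^\dag\psi}={\rm i}\omega Z_1-\lambda\tau Z_3
-\frac12\lambda^2\hat u\,\Pi(2\lambda\tau-{\rm i}\omega),\nonumber\\
\Gamma_{\psi^\dag\psi^\dag\psi},\ -\Gamma_{\psi^\dag\psi\psi}
=\lambda\hat u^{1/2}\left\{Z_{4,5}+2\lambda^2\hat u\,\Pi'(2\lambda\tau)\right\}
\label{GamG}
\end{eqnarray}
for the Gribov model.

The first function in (\ref{GamG}) is made finite by $Z_1$ and $Z_3$, so the
singular part of $\Pi$ is linear in $s$:
\begin{equation}
16\pi^2\mu^\varepsilon\lambda^2\,\Pi(s)=-Q(w,e)\,s+{\rm finite\ terms}.
\end{equation}
At $w=0$ we have $P=(8\pi\lambda t)^{-d/2}$ and $Q=1/(2\varepsilon)$. Up to
terms $O(u^2)$, and to all orders in $w$, it follows that
\begin{eqnarray}
\fl A:\quad Z_1=Z_4=1,\qquad Z_3=1+\frac{2(n+2)}{3}uQ,\qquad
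Z_5=1+\frac{2(n+8)}{3}uQ,\nonumber\\
\fl G:\quad Z_1=1+\frac12uQ,\qquad Z_3=1+uQ,\qquad Z_4=Z_5=1+2uQ .
\label{ZQ}
\end{eqnarray}
Write $\widetilde{\cal D}(uQ)=-\bar u/2+O(u^2)$, where
\begin{equation}
\bar u=u\,{\cal A}(w,e),\qquad {\cal A}=1+O(w).
\end{equation}
Then the terms linear in $u$ in $\gamma_{1,3,4,5}$ are those of the pure model
with $u$ replaced by $\bar u$. The form of ${\cal A}$ will never be needed. In
particular, it does not matter that with two regulators it may depend on the
ratio $\varepsilon/y$.

The only second-order terms not contained in $\bar u$ are the terms $u^2$,
which belong to the pure models. Put $L=\ln(4/3)$. For the pure model {\it A}
the known results are \cite{Zinn,Book,HHM}
\begin{eqnarray}
\fl \beta_u=-\varepsilon u+\frac{n+8}{3}u^2-\frac{3n+14}{3}u^3,\qquad
\gamma_\tau=-\frac{n+2}{3}u+\frac{5(n+2)}{18}u^2,\nonumber\\
\fl \gamma_2=\frac{n+2}{18}u^2,\qquad \gamma_1=\gamma_4=\frac{n+2}{3}Lu^2 .
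\label{pureA}
\end{eqnarray}
Combining them with (\ref{ZQ}), we find for the full model {\it A}
\begin{eqnarray}
\gamma_1=\gamma_4=\frac{n+2}{3}L\bar u^2,\qquad
\gamma_3=-\frac{n+2}{3}(\bar u-\bar u^2),\nonumber\\
\gamma_5=-\frac{n+8}{3}\bar u+\frac{2(5n+22)}{9}\bar u^2 .
\label{gamA}
\end{eqnarray}
For the Gribov model we find
\begin{eqnarray}
\gamma_1=-\frac{\bar u}{4}+\frac{6-9L}{32}\bar u^2,\qquad
\gamma_3=-\frac{\bar u}{2}+\frac{5}{16}\bar u^2,\nonumber\\
\gamma_4=\gamma_5=-\bar u+\frac78\bar u^2,
\label{gamG}
\end{eqnarray}
where the expressions at $\bar u=u$ are the two-loop results of \cite{Jan,JT}.
The corrections to (\ref{gamA}) and (\ref{gamG}) are $O(u^3,u^2w)$.

We also need the leading terms of $\gamma_\lambda$:
\begin{equation}
\fl A:\quad\gamma_\lambda=h-\frac{(n+2)(6L-1)}{18}u^2+\dots,\qquad
G:\quad\gamma_\lambda=h+\frac u8+\dots
\label{gaml}
\end{equation}
In the model {\it A} there is no term $uw$. Indeed, a tadpole with a velocity
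line inside it does not depend on the external momentum. A tadpole with exactly
one velocity leg vanishes, because no scalar is linear in a transverse field.
A tadpole inserted into the one-loop advection diagram is made finite by the
mass counterterm.

\section{Fixed points and scaling regimes} \label{sec:FPS}

A fixed point is IR attractive if the eigenvalues of the matrix
$\Omega_{ik}=\partial\beta_i/\partial g_k$, $g_k=\{u,w,e\}$, have positive real
parts. The function $\beta_w$ decouples from the others. For $y<0$ it drives
$w$ to zero. For $y>0$ it has an attractive zero $w_*=y/3+O(y^2)$, at which
$\gamma_\nu^*=y/3$ exactly.

For any fixed point define
\begin{equation}
\delta=2z-d,\qquad \bar\delta=\delta/(n+8).
\end{equation}
If $u_*\ne0$, the equation $\beta_u=0$ reads $\Phi=\delta$. From (\ref{gamA})
and (\ref{gamG}),
\begin{eqnarray}
A:\quad\Phi=\frac{n+8}{3}\bar u-\frac29\left[5n+22-3(n+2)L\right]\bar u^2,
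\nonumber\\
G:\quad\Phi=\frac54\bar u-\frac{38+27L}{32}\bar u^2 .
\end{eqnarray}
The solutions are
\begin{eqnarray}
A:\quad\bar u_*=3\bar\delta
+\frac{6\left[5n+22-3(n+2)L\right]}{n+8}\,\bar\delta^2,\nonumber\\
G:\quad\bar u_*=\frac45\delta+\frac{76+54L}{125}\,\delta^2 .
\label{ustar}
\end{eqnarray}
Substitution into (\ref{dims1}) and (\ref{dims2}) gives, for the model {\it A},
\begin{eqnarray}
\Delta_\psi=\frac{d-z}{2}+\frac32(n+2)L\,\bar\delta^2,\qquad
\Delta_{\psi^\dag}=\Delta_\psi+z,\nonumber\\
\Delta_\tau=z-(n+2)\bar\delta
-\frac{(n+2)\left[7n+20-3(n-4)L\right]}{n+8}\,\bar\delta^2 .
\label{dimA}
\end{eqnarray}
For the Gribov model it gives
\begin{eqnarray}
\Delta_\psi=\Delta_{\psi^\dag}=\frac d2-\frac{\delta}{10}
-\frac{2+18L}{125}\,\delta^2,\nonumber\\
\Delta_\tau=z-\frac\delta5-\frac{9(1-L)}{125}\,\delta^2 .
\label{dimG}
\end{eqnarray}
The corrections are $O(\delta^3,\delta^2y)$. Every omitted term contains the
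factor $\delta^2$, so the terms linear in $\delta$ are exact in $y$. The
coordinates $w_*$ and $e_*$ have dropped out, as have the non-Gaussian
correlations of the flow. The derivation applies equally to Kraichnan's
ensemble, for which $z=2-\xi$.

These formulas can be checked in two ways. First, they must hold at $z=z_0$,
the dynamical exponent of the pure model:
\begin{eqnarray}
A:\quad z_0=2+\frac{(n+2)(6L-1)}{2(n+8)^2}\,\varepsilon^2+\dots,\nonumber\\
G:\quad z_0=2-\frac{\varepsilon}{12}
\left(1+\frac{67+118L}{288}\,\varepsilon\right)+\dots
\label{z0}
\end{eqnarray}
They do reproduce the known exponents \cite{Zinn,JT}, for example
\begin{eqnarray*}
A:\quad\Delta_\tau=2-\frac{n+2}{n+8}\,\varepsilon
-\frac{(n+2)(13n+44)}{2(n+8)^3}\,\varepsilon^2,\\
G:\quad 2\Delta_\psi-d=-\frac\varepsilon6
\left(1+\frac{25+322L}{288}\,\varepsilon\right).
\end{eqnarray*}
Second, the mixed two-loop terms of $Z_1$ and $Z_4$ calculated directly in
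\cite{Birn} for Kraichnan's ensemble are in the ratio $1:4$, as (\ref{ZQ})
requires. In the notation of that paper ${\cal A}=1+g/4$ and
$g_*=2(12\xi-\varepsilon)/15$. Then $u_*=\bar u_*(1-g_*/4)$, with $\bar u_*$
from (\ref{ustar}), is exactly their equation (48).

We now list the fixed points, keeping the numbering of \cite{AKM}.

(1) The Gaussian point is attractive for $y<0$, $\varepsilon<0$.

(2) The passive scalar point has $u_*=0$ and $z=2-y/3$. Since $\Phi=0$ at
$u=0$, the eigenvalue associated with $u$ is exactly $-\delta$. The point is
attractive for $y>0$, $y>3\varepsilon/2$, and the last boundary is straight in
all orders. The dimensions are (\ref{dimA}) and (\ref{dimG}) without the terms
containing $\delta$.

(3) The point of the pure model has $w_*=0$ and $z=z_0$. For the Gribov process
$e_*=\infty$, and the point is attractive for $y<0$, $\varepsilon>0$. The
model {\it A} is discussed under (6).

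(4) The full-scale point has $u_*,w_*\neq0$ and $0<e_*<\infty$. Here
$\gamma_\lambda^*=\gamma_\nu^*=y/3$, so the dimensions are (\ref{dimA}) and
(\ref{dimG}) with the exact values
\begin{equation}
z=2-y/3,\qquad\delta=\varepsilon-2y/3 .
\end{equation}
For the one-component model {\it A} they read\footnote{The first-order terms
of (\ref{dimG}) agree with \cite{AKM}. Those of (\ref{n1}) correct the
expressions printed there, which do not reduce to the dimensions of the pure
model at $y=0$. Likewise, at the point (2) of the model {\it A} the equal-time
correlator scales as $p^{-z}$, so that $\Delta_\psi=(d-z)/2$ rather than
$d/2-1$.}
\begin{equation}
\fl \Delta_\psi=1-\frac\varepsilon2+\frac y6+\frac{L}{18}\delta^2,\qquad
\Delta_\tau=2-\frac\varepsilon3-\frac y9-\frac{3+L}{27}\delta^2 .
\label{n1}
\end{equation}
In the leading order, (\ref{gaml}) gives $h_*=y/3$ and $2e_*=\sqrt{13}-1$ for
the model {\it A}, and $h_*=(4y-\varepsilon)/10$ for the Gribov model.

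In the variables $\ln u$, $\ln e$ the nontrivial block of $\Omega$ is
\begin{equation}
\left(\begin{array}{cc} u\partial_u\Phi+2X & -2Y+e\partial_e\Phi\\
-X & Y\end{array}\right),\qquad X=u\partial_u\gamma_\lambda,\quad
Y=-e\partial_e\gamma_\lambda .
\label{Om}
\end{equation}
Here $e\partial_e\Phi=O(uw)$, and in the leading order $Y=\kappa h$ with
$\kappa=(2e+1)/(e+1)$. The determinant is $\delta\kappa h_*$ in that order.
Both it and the trace are positive for $\delta>0$, $h_*>0$, so the point is
attractive. It merges with (2) at $\delta=0$.

(5) The point with $w_*\neq0$ and $e_*=\infty$ has the dimensions of the pure
model, because the advection diagrams vanish in this limit \cite{AKM}. By
(\ref{beta}), the eigenvalue associated with $1/e$ is exactly
$\gamma_\lambda^*-\gamma_\nu^*=2-z_0-y/3$. For the Gribov process the point is
attractive for $0<y<3(2-z_0)$, and it merges with (4) on the upper boundary.
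This is the same mechanism as in Sak's criterion for long-range interactions
\cite{Sak}; compare \cite{Levy,Birn,KK}. For the model {\it A} we have $z_0>2$,
so this point is unstable. Contrary to the possibility raised in \cite{AKM},
the two-loop terms do not produce the regime (5) in the model {\it A}.

(6) Instead, they produce a different regime. Let $y<0$ and $\varepsilon>0$.
Then $\gamma_\nu\to0$, and near the point of the pure model {\it A} we have
$\beta_e=(z_0-2)e$. Thus $e$ tends to zero together with $w$, and
$h\simeq3w/e$ need not vanish. The appropriate charges are $u$, $h$ and $e$,
with
\begin{equation}
\beta_h=h\left\{-y+3\gamma_\nu+\kappa(\gamma_\lambda-\gamma_\nu)\right\}.
\end{equation}
As $e\to0$ at fixed $h$, the NS nonlinearity $w=he(e+1)/3$ disappears, and the
propagator (\ref{vv}) becomes Kraichnan's with $\xi=y$. In this limit
$\beta_h=h(\gamma_\lambda-y)$.

The solution $h_*=0$ is the point (3). Its eigenvalue in the direction $h$ is
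$2-z_0-y$, so it is attractive only for $y<2-z_0$. The other solution has
$\gamma_\lambda^*=y$. By (\ref{gaml}), $h_*=y+z_0-2$ in the leading order for
$y=O(\varepsilon^2)$. Its eigenvalue in the direction $e$ is $-y$. The block
for $\ln u$, $\ln h$ has the rows $(u\partial_u\Phi+2X,\,2h)$ and $(X,\,h)$,
so its leading eigenvalues are $\varepsilon$ and $h_*$. The new point is
therefore admissible and attractive in the wedge
\begin{equation}
2-z_0<y<0 .
\label{wedge}
\end{equation}
Its dimensions are (\ref{dimA}) with $z=2-y$ and $\delta=\varepsilon-2y$.

For positive $y=O(\varepsilon^2)$, the point (4) has
$e_*(e_*+1)=y/(y/3+z_0-2)$. As $y\to0$ it thus passes into (6), and not into
(3). For small $\varepsilon>0$ and increasing $y$, the attractive regimes are:
\begin{center}
\begin{tabular}{lll}
\hline
 & sequence of regimes & boundaries \\
\hline
model {\it A} & (3), (6), (4), (2) & $y=2-z_0,\quad 0,\quad 3\varepsilon/2$ \\
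Gribov model & (3), (5), (4), (2) & $y=0,\quad 3(2-z_0),\quad 3\varepsilon/2$ \\
\hline
\end{tabular}
\end{center}
Expressed through $z_0(\varepsilon)$, these boundaries hold in all orders.

Let us now consider the corrections to scaling in the regime (4) of the
model {\it A}. To the second order,
\[
u\partial_u\Phi=\delta-2\left[5n+22-3(n+2)L\right]\bar\delta^2,\qquad
X=-(n+2)(6L-1)\bar\delta^2 .
\]
To the accuracy needed, the eigenvalues $\omega_c$ of (\ref{Om}) satisfy
\begin{equation}
(\omega_c-u\partial_u\Phi-2X)(\omega_c-Y)=2XY .
\label{char}
\end{equation}
The root that equals $\delta$ in one loop is
\begin{equation}
\fl \omega_c=\delta-2\left[5n+22-3(n+2)L\right]\bar\delta^2
-2(n+2)(6L-1)\,\frac{\bar\delta^2\,\delta}{\delta-\kappa y/3},
\label{omega}
\end{equation}
where $\kappa=(13-\sqrt{13})/6\simeq1.566$. For Kraichnan's ensemble with
$\xi=y/3$, the block given under (6) leads to the same formula with $\kappa=1$.
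Hence the two flows give different universal exponents already in the second
order.

Expression (\ref{omega}) does not apply close to the line
$y=3\varepsilon/(2+\kappa)\simeq0.84\,\varepsilon$. Since $XY<0$, the roots of
(\ref{char}) are complex in a strip of width $O(\delta^{3/2})$ around it. In
the middle of the strip
\begin{equation}
{\rm Im}\,\omega_c\simeq\pm\bar\delta\,\sqrt{2(n+2)(6L-1)\,\delta},
\end{equation}
so the corrections to scaling oscillate in the logarithm of the scale. The
uncalculated second-order terms of $Y$ shift the strip by $O(\delta^2)$, which
is much less than its width.

\section{Effective temperature in the three-loop approximation}
\label{sec:FDT}

In the model {\it A}, the ratio of the equal-time correlator to the static
response at distance $r$ defines an effective temperature $\propto r^\theta$;
compare \cite{YGM}. By (\ref{dims2}),
\begin{equation}
\theta=\Delta_{\psi^\dag}-\Delta_\psi-z=\gamma_4^*-\gamma_1^* .
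\end{equation}
At $w=0$ the fluctuation-dissipation theorem gives $Z_1=Z_4$ in all orders. By
(\ref{ZQ}), the same equality holds for all the terms $uw^k$. So the first
possible contribution to $\theta$ is the three-loop term $u^2w$. We calculate
it, setting $\lambda=1$ and $\nu=1/e$.

Consider the skeletons with two quartic vertices at zero external momenta. A
tadpole on a tadpole does not depend on the frequency and does not occur in
$\Gamma_{\psi^\dag\psi^\dag}$. A chain of two tadpoles is irreducible only if
the velocity line joins the tadpoles, and then it vanishes by transversality.
Only the ``sunset'' remains. Therefore the quantities
\begin{equation}
Z_1+\frac{n+2}{6}\hat u^2\int_0^\infty{\rm d}t\,tK(t),\qquad
Z_4+\frac{n+2}{6}\hat u^2\int_0^\infty{\rm d}t\,N(t)
\label{Z14}
\end{equation}
must be finite, where
\[
K(t)=\int{\rm d}{\bf x}\,\langle GC^2\rangle,\qquad
N(t)=\frac13\int{\rm d}{\bf x}\,\langle C^3\rangle ,
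\]
and the propagators have the arguments $({\bf x},t;{\bf x}',0)$. As a check,
$N=L/\{(16\pi^2)^2t\}$ at $w=\tau=\varepsilon=0$, which reproduces $\gamma_4$
in (\ref{pureA}).

In a given flow and for $t>t'$, the correlator satisfies
\[
\nabla_tC=(Z_2\partial^2-\tau)C,\qquad
\nabla_{t'}C=(Z_2\partial'^2-\tau)C+2G .
\]
Multiply both equations by $C^2$, average, integrate over ${\bf x}$ and
subtract. The advection terms are total derivatives and drop out by
homogeneity. The result is
\begin{equation}
K+\frac{{\rm d}N}{{\rm d}t}=W\equiv\frac{Z_2}{2}\int{\rm d}{\bf x}\,
\langle C^2(\partial^2-\partial'^2)C\rangle .
\end{equation}
After an integration by parts, (\ref{Z14}) gives
\begin{equation}
Z_4-Z_1=\frac{n+2}{6}\,\hat u^2\int_0^\infty{\rm d}t\,tW(t)
\Big|_{\rm pole\ part}.
\label{Zdiff}
\end{equation}
Expand $C=C_0+C_1+C_2+\dots$ in powers of $v$. The operator
$\partial^2-\partial'^2$ annihilates the translation invariant functions $C_0$
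and $\langle C_2\rangle$. In the first order in $w$, therefore,
\begin{equation}
W=\int{\rm d}{\bf x}\,C_0\,\langle C_1(\partial^2-\partial'^2)C_1\rangle .
\label{W1}
\end{equation}

Let $g_\alpha$ be the heat kernel with the Fourier transform
${\rm e}^{-\alpha(k^2+\tau)}$. Then $C_0=\int_t^\infty{\rm d}a_3\,g_{a_3}$.
Inserting one advection vertex into either factor of (\ref{C}) gives
\begin{equation}
\fl C_1=-\int_{\alpha+\beta>t}{\rm d}\alpha\,{\rm d}\beta\;\sigma
\int{\rm d}{\bf x}''\,g_\alpha({\bf x}-{\bf x}'')\,v_i(s,{\bf x}'')\,
\partial_ig_\beta({\bf x}''-{\bf x}'),
\label{C1}
\end{equation}
with $\alpha,\beta>0$. In terms of $a=\alpha+\beta$ and $m=\alpha-\beta$,
\begin{equation}
\sigma={\rm sign}(t-m),\qquad s=(t-a+|t-m|)/2 .
\label{sigs}
\end{equation}
The region $m<t$, where $s=t-\alpha$, comes from the first factor of
(\ref{C}). The region $m>t$, where $s=-\beta$, comes from the second factor
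after an integration by parts. The operator $\partial^2-\partial'^2$ acts in
(\ref{C1}) as $\partial_\alpha-\partial_\beta=2\partial_m$ at fixed $s$ and
$\sigma$.

Label the two factors $C_1$ in (\ref{W1}) by $1$ and $2$, and let ${\bf q}$ be
the momentum of the velocity line. The two scalar loop integrals are Gaussian.
They have the weight
\[
\fl \exp\left\{-\beta_1k_1^2-\alpha_1({\bf k}_1+{\bf q})^2-\beta_2k_2^2
-\alpha_2({\bf k}_2-{\bf q})^2-a_3({\bf k}_1+{\bf k}_2)^2\right\}
\]
and the prefactor $-k_{1i}P_{ij}({\bf q})k_{2j}$. Their value is
\[
(4\pi)^{-d}\,U^{-d/2}\,\frac{(d-1)a_3}{2U}\,{\rm e}^{-q^2R},\qquad
U=a_1a_2+a_1a_3+a_2a_3,
\]
where
\begin{eqnarray}
R&=&\frac{a_1+a_2}{4}
-\frac{(a_2+a_3)m_1^2+(a_1+a_3)m_2^2+2a_3m_1m_2}{4U}\nonumber\\
&=&\frac{\alpha_1\beta_1}{a_1}+\frac{\alpha_2\beta_2}{a_2}
+\frac{a_1a_2a_3}{U}\left(\frac{\alpha_1}{a_1}-\frac{\alpha_2}{a_2}\right)^2 .
\label{R}
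\end{eqnarray}
At $\varepsilon=y=0$, integration over ${\bf q}$ with the propagator (\ref{vv})
replaces ${\rm e}^{-q^2R}$ by $\frac23(1+\nu)h/(R+\nu|s_1-s_2|)$. By symmetry,
$2\partial_{m_1}$ can be replaced by $\partial_{m_1}+\partial_{m_2}$, and
\[
\fl (\partial_{m_1}+\partial_{m_2})R=-\frac{M}{2U},\qquad
M=(a_2+2a_3)m_1+(a_1+2a_3)m_2 .
\]
Finally, ${\rm d}\alpha\,{\rm d}\beta={\rm d}a\,{\rm d}m/2$. Altogether,
$(16\pi^2)^2W$ is the integral over $a_i>t$ and $|m_{1,2}|<a_{1,2}$ of
\[
\frac{(1+\nu)h}{8}\,\frac{a_3}{U^4}\,
\frac{\sigma_1\sigma_2M}{(R+\nu|s_1-s_2|)^2}\;{\rm e}^{-\tau(a_1+a_2+a_3)}.
\]

In (\ref{Zdiff}) we keep $\varepsilon,y>0$ and integrate over $t$ first, from
$0$ to $T=\min a_i$. The integrand is even under the simultaneous reflection of
$t$, $m_1$ and $m_2$, so we may take one half of the integral over $|t|<T$.
Integration over the common scale $a_1+a_2+a_3$ then gives the pole
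$1/(\varepsilon+y/2)$. Hence
\begin{equation}
Z_4-Z_1=-\frac{(n+2)(1+\nu)\,u^2h}{48\,(2\varepsilon+y)}\;I(\nu),
\label{Zpole}
\end{equation}
where
\begin{eqnarray}
\fl I(\nu)=-\int_{a_i>0}{\rm d}^3a\;\delta(a_1+a_2+a_3-1)\,\frac{a_3}{U^4}
\int_{-a_1}^{a_1}{\rm d}m_1\int_{-a_2}^{a_2}{\rm d}m_2\;M\nonumber\\
\times\int_{-T}^{T}\frac{\sigma_1\sigma_2\;t\,{\rm d}t}{(R+\nu|s_1-s_2|)^2}.
\label{I}
\end{eqnarray}

The integral (\ref{I}) converges, so there are no further poles. To see this,
note that the integral over $t$ is at most $T^2/R^2$. If $R\ll T$, the second
form in (\ref{R}) shows that either both $\alpha_{1,2}$ or both $\beta_{1,2}$
are $O(R)$. By (\ref{sigs}), $\sigma_1\sigma_2$ and $s_1-s_2$ are then
independent of $t$ outside an interval of length $O(R)$, and the integral is
$O(T/R)$. Thus it is always $O(T^2/\{R(R+T)\})$. We also have $|M|\le2U$ and
$2R\ge\min(\alpha_1,\beta_1)+\min(\alpha_2,\beta_2)$. The integral over
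$m_{1,2}$ is therefore $O(UT^2(1+|\ln T|))$. Since $a_3/U\le1/(2T)$, the
remaining integrand is $O(TU^{-2}(1+|\ln T|))$, which is integrable over the
simplex. The same bound holds uniformly for small $\varepsilon,y>0$.

Applying $\widetilde{\cal D}$ to (\ref{Zpole}), and substituting
$u_*=3\bar\delta$ and $h_*=y/3$, we obtain in the regime (4)
\begin{equation}
\theta=\frac{(n+2)(1+\nu_*)\,I(\nu_*)}{16\,(n+8)^2}\;
y\left(\varepsilon-\frac{2y}{3}\right)^2,\qquad
\nu_*=\frac{1+\sqrt{13}}{6},
\label{theta}
\end{equation}
up to terms of the fourth order.

The integrand of (\ref{I}) changes sign. We now prove that, nevertheless,
$I(\nu)>0$ for every $\nu>0$. Write
\[
\frac{M}{2U(R+\nu|s_1-s_2|)^2}=\int_0^\infty{\rm d}\rho\;H\,
{\rm e}^{-\rho\nu|s_1-s_2|},\qquad
H=(\partial_{m_1}+\partial_{m_2}){\rm e}^{-\rho R}.
\]
The exponential ${\rm e}^{-\rho\nu|\eta|}$ is a superposition, with a positive
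weight, of the step functions $E(\eta)$ equal to $1$ for $|\eta|<\eta_0$ and to
$0$ otherwise. Fix $\rho$, $\eta_0$, the $a_i$ and the difference $b=m_2-m_1$.
It suffices to show that the remaining integral
\[
J=\int{\rm d}m_1\,H\int_{-T}^T{\rm d}t\;t\,\sigma_1\sigma_2\,E(s_1-s_2)
\]
is never positive, and is negative on a set of positive measure.

By the reflection symmetry and the symmetry $1\leftrightarrow2$, we may assume
that $0<b<a_1+a_2$ and $\chi\equiv(a_1-a_2)/2\ge0$. Put
\[
\fl c=\frac{m_1+m_2}{2}+\chi,\qquad S=\frac{a_1+a_2-b}{2},\qquad
\eta=c-t,\qquad\eta_\pm=\chi\pm\frac b2 .
\]
The conditions $m_1>-a_1$ and $m_2<a_2$ mean that $|c|<S$. The part of this
interval where $m_2<-a_2$ may be included, since the integral over $t$
vanishes there.

As a function of $c$, $R$ is a concave parabola. Its maximum is at $M=0$, that
is, at
\[
c_*=\chi\left(1-\frac{b}{a_1+a_2+4a_3}\right)\ge\max(0,\eta_-).
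\]
Hence $H(c)$ is strictly increasing and odd about $c_*$. By (\ref{sigs}), for
$\eta_-<\eta<\eta_+$ we have $\sigma_1\sigma_2=-1$ and $|s_1-s_2|=|\eta|$. For
$\eta<\eta_-$ or $\eta>\eta_+$ we have $\sigma_1\sigma_2=1$, and $|s_1-s_2|$
equals $|\eta_-|$ or $\eta_+$, respectively. Define
\[
B(\eta)=\int_{-S}^S{\rm d}c\,H(c)\,\varphi(c-\eta),\qquad
\varphi(t)=\frac12\max(T^2-t^2,0).
\]
Since $\varphi'(t)=-t$ for $|t|<T$, we have
\begin{equation}
J=E(\eta_-)B(\eta_-)-E(\eta_+)B(\eta_+)
-\int_{\eta_-}^{\eta_+}{\rm d}\eta\,E(\eta)B'(\eta).
\label{J}
\end{equation}
The function $B$ has three properties.

(i) $B(\eta)\ge B(-\eta)$ for $\eta>0$, with strict inequality for $\eta<T$.
Indeed, the difference equals
\[
\int_0^S{\rm d}c\,\{H(c)-H(-c)\}\{\varphi(c-\eta)-\varphi(c+\eta)\}.
\]

(ii) $B(\eta_-)\le0$. To see this, pair each point $c\in(c_*,S)$ with
$2c_*-c$. The latter lies in $(-S,S)$ because $c_*\ge0$, and it has the
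opposite value of $H$. It is at least as close to $\eta_-$, because
$\eta_-\le c_*$.

(iii) $B(\eta')\ge\min\{0,B(\eta)\}$ for $\eta'\ge\eta\ge0$. Write
$B=B_+-B_-$, where $B_\pm\ge0$ come from $c>c_*$ and $c<c_*$. On the second
region $|H|$ decreases, so it is a positive superposition of indicators of
intervals $(-S,c_1)$ with $c_1\le S$. Their midpoints are not positive, and
therefore $B_-(\eta')\le B_-(\eta)$. Next, $\varphi$ is log-concave, so for
$c>c'$
\[
\varphi(c-\eta')\,\varphi(c'-\eta)\ge\varphi(c-\eta)\,\varphi(c'-\eta').
\]
Multiplying by $|H(c)H(c')|$ and integrating over $c>c_*>c'$ gives
$B_+(\eta')B_-(\eta)\ge B_+(\eta)B_-(\eta')$. If $B(\eta')<0$, then both
factors in $-B=B_-(1-B_+/B_-)$ are positive at $\eta'$ and are at least as
large at $\eta$. This proves (iii).

The three properties give
\begin{equation}
B(\eta)\ge\min\{0,B(|\eta_-|)\}\ge B(\eta_-)\qquad{\rm for}\quad
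\eta\ge|\eta_-| .
\label{Bineq}
\end{equation}
Since $\eta_+\ge|\eta_-|$, expression (\ref{J}) takes one of four forms:
\[
J=\left\{\begin{array}{ll}
0, & \eta_0<\eta_-,\\
B(-\eta_0)-B(\eta_0), & \eta_0<-\eta_-,\\
2B(\eta_-)-B(\eta_0), & |\eta_-|<\eta_0<\eta_+,\\
2B(\eta_-)-2B(\eta_+), & \eta_0>\eta_+ .
\end{array}\right.
\]
By (i), (ii) and (\ref{Bineq}), none of them is positive. The second is
negative for small $\eta_0$, and it occurs whenever $b>a_1-a_2$. Hence
$I(\nu)>0$, and $\theta>0$ in the regime (4).

\section{Conclusion} \label{sec:Conc}

The model {\it A} and the Gribov process in a randomly stirred NS fluid have
been analysed beyond the one-loop approximation of \cite{AKM}. The two-loop
dimensions of the full-scale regime are given by (\ref{dimA}) and (\ref{dimG})
with $z=2-y/3$. Their terms linear in $\delta=\varepsilon-2y/3$ receive no
corrections in $y$. The boundary $y=3\varepsilon/2$ of the passive scalar
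regime is also exact. Thus no higher-order term can move the Kolmogorov value
$y=4$ at $d=2$ or $3$ across this boundary.

The agreement with Kraichnan's ensemble noticed in \cite{AKM} extends to the
second order for the leading dimensions. Its origin is that, to this order,
the flow enters only through $z$ and through the meeting probability $P(t)$,
whose amplitude is absorbed into the coupling constant. The agreement does not
extend to the correction exponent (\ref{omega}), which depends on the effective
Prandtl number. Kraichnan's ensemble itself arises from the NS equation, with
$\xi=y$, in the regime (6) of the model {\it A}, which occupies the wedge
(\ref{wedge}).

For the model {\it A}, the equilibrium relation
$\Delta_{\psi^\dag}=\Delta_\psi+z$ first fails in three loops, and the
effective temperature grows with the scale according to (\ref{theta}). We have
established the convergence and the sign of the integral $I(\nu)$, but have not
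evaluated it numerically. The third-order terms of $\Delta_\psi$ and
$\Delta_\tau$ themselves also remain to be calculated. By (\ref{ZQ}), the only
new diagrams they require are those with two scalar loops and one bare velocity
line.

\end{document}
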